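\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\de}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathsf B}

\title{The optimal power of the initial chemical gradient for suppression of blow-up in parabolic-parabolic Patlak-Keller-Segel by monotone shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic-parabolic Patlak-Keller-Segel system on $\TT\times\rr$, advected by a strictly monotone shear flow of amplitude $A$. S.~He proved that a strong flow prevents blow-up if the $x$-dependent part of the initial chemical gradient is $O(A^{-q})$ with $q>1/2$. We show that the critical exponent is $q=-1$. For any cell mass, the solution is global if this gradient is at most a small multiple of $A$. Conversely, for every such flow there is a fixed initial density which blows up in finite time under a smooth initial chemical of size $A\log^3A$.
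\end{abstract}

\section{Introduction}
This paper concerns chemotaxis in a prescribed shear flow, described by
\begin{equation}\label{KS}
\begin{aligned}
&\pa_tn+Au(y)\pa_xn+\na\cdot(n\na c)=\de n,\\
&\pa_tc+Au(y)\pa_xc=\de c+n-c,\\
&(n,c)|_{t=0}=(n_{in},c_{in}),\qquad X=(x,y)\in\Omega:=\TT\times\rr,\quad \TT=\rr/2\pi\mathbb Z.
\end{aligned}
\end{equation}
The unknowns are the cell density $n\ge0$ and the chemical concentration $c$. The mass $M=\|n\|_1>0$ is conserved. The profile is strictly monotone, by which we mean
\begin{equation}\label{U}
u\in C^3(\rr),\qquad \|u'\|_{W^{2,\infty}}<\infty,\qquad u_*:=\inf|u'|>0.
\end{equation}
We write $f_0$ for the average of $f$ in $x$, and $f_{\neq}=f-f_0$.

In the plane and without flow, solutions with $M<8\pi$ are global \cite{CC}, while larger masses can collapse \cite{Sch}. When the chemical equation is elliptic, collapse is prevented by strong mixing \cite{KX} and by strong shear \cite{BH}. When it is parabolic, the shear also steepens $c$, which helps aggregation. He \cite{He} obtained global solutions of \eqref{KS} for large $A$ under the restriction
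\begin{equation}\label{q}
\|\na(c_{in})_{\neq}\|_{H^1\cap W^{1,\infty}}\lesssim A^{-q},
\end{equation}
with $q>1/2$. Related smallness conditions appear in \cite{ZZZ,DSW}. Large chemical data on $\TT^3$ were treated in \cite{He2} using time-dependent flows.

The closest recent result is due to Chen, Cui, Wang and Zhang \cite{CCWZ}. They consider Couette flow on $\TT\times\rr$, with a Navier-Stokes coupling that we do not include, and they allow arbitrary data that are fixed as $A\to\infty$. This corresponds to $q=0$. Their energy bounds contain a factor $\exp(C\|c_{in}\|_{H^2}^2)$.

Our two theorems determine how large a power of $A$ the chemical data may be.

\begin{theorem}\label{thm1}
Assume \eqref{U}, and let $0\le n_{in}\in L^1\cap L^\infty$. There are $\delta>0$ and $A_0$, depending only on $u$, $M$ and $\|n_{in}\|_\infty$, with the following property. If $A\ge A_0$ and $c_{in}\in W^{1,\infty}$ satisfies
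\begin{equation}\label{data}
\|\na(c_{in})_{\neq}\|_{W^{1,\infty}}\le\delta A,\qquad \|\pa_y(c_{in})_0\|_\infty\le A^{1/4},
\end{equation}
then the solution of \eqref{KS} is global, and $\sup_{t\ge0}(\|n(t)\|_\infty+\|\na c(t)\|_\infty)<\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
There are $r_0>0$ and $\varphi\in C_c^\infty(\Omega)$, with $\varphi_0=0$, such that the following holds. Assume \eqref{U}, and let $0\le n_{in}\in L^\infty$ be supported in $\{|X|\le r_0\}$, with $8\pi<M\le13\pi$. If $K\ge K_0(u,n_{in})$ and $0<A\le K/\log^3K$, then the solution with $c_{in}=K\varphi$ blows up no later than the time $K^{-1}\log K$.
\end{theorem}

\begin{rmk}
For large $A$ one may take $K=8A\log^3A$ in Theorem \ref{thm2}. Consider the assertion that, for fixed $n_{in}$ and $(c_{in})_0$, condition \eqref{q} implies global existence for large $A$. For every profile \eqref{U}, it is therefore \emph{true for all $q>-1$ and false for all $q<-1$}. At $q=-1$ it holds with a small constant. Adding a constant to $c_{in}$ does not change $n$, so the blow-up data can also be made nonnegative.

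We do not decide what happens between $\delta A$ and $A\log^3A$. We also do not claim that the power $1/4$ in \eqref{data}, or the bound $13\pi$, is optimal.
\end{rmk}

\begin{rmk}
Under \eqref{data} the chemotactic drift is much stronger than diffusion, so we do not treat it as a perturbation. We prove instead that little mass moves vertically. Where the chemical is weak, it cannot carry the cells far. Where it is strong, the shear has wound it into many ridges, and crossing each ridge costs a definite amount of action. Horizontal strips thus keep a small mass, which excludes blow-up until the initial chemical has been dissipated. Regularity under small local mass is classical when there is no flow \cite{NSS}. We need a version that is uniform in $A$.
\end{rmk}

\begin{rmk}
The proof of Theorem \ref{thm2} bounds the free energy from below in terms of its dissipation. This strategy was introduced for radial solutions by Winkler \cite{W} and Mizoguchi-Winkler \cite{MW}. A logarithmic radial bound, based on the excess of local mass over $8\pi$, is due to Mao, Liu and Li \cite{MLL}. The shear destroys radial symmetry, and Lemma \ref{static} gives a bound of this kind without symmetry.
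\end{rmk}

\subsection{Notations}
We write $\|\cdot\|_p$ for $L^p$ norms, $\langle y\rangle=(1+y^2)^{1/2}$, and $B_r(X)$ for balls. Implicit constants may depend on $u$ and $M$, and in Section \ref{secB} on $n_{in}$. They never depend on $A$ or $K$. By a reflection and a Galilean change in $x$, we assume $u'\ge u_*$ and $u(0)=0$. Set $D_t=\pa_t+Au(y)\pa_x$. The equation $D_tf=\de f$ generates the semigroup
\begin{equation}\label{rep}
P_tf(X)=\mathbb Ef(\Xi_t(X)),\qquad \Xi_t(X)=\Big(x+\BB^1_t-A\int_0^tu(y+\BB^2_s)ds,\ y+\BB_t^2\Big),
\end{equation}
where $\BB$ is a Brownian motion with generator $\de$.

Section \ref{secBoot} reduces Theorem \ref{thm1} to three propositions, which are proved in Sections \ref{secLoc}--\ref{secLong}. Section \ref{secB} proves Theorem \ref{thm2}. The appendix contains the linear estimates and the standard inequalities that we use.

\section{Bootstrap}\label{secBoot}
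In the variables $(x-Atu(y),y)$, the system is uniformly parabolic on bounded time intervals. The usual contraction argument gives a unique solution on a maximal interval $[0,T_{\max})$. It is classical with $n>0$ for $t>0$, the density is continuous in $L^1$, and $\|n(t)\|_\infty$ is unbounded if $T_{\max}<\infty$. For test functions $\psi$,
\begin{equation}\label{test}
\frac d{dt}\int n\psi=\int n\,\LL\psi,\qquad \LL:=D_t+\de+\na c\cdot\na.
\end{equation}

Until the end of Section \ref{secLong} we assume \eqref{data} with $\delta\le1$, and $A$ is large. As in \cite{He2,CCWZ}, we separate the free evolution of the initial nonzero modes:
\begin{equation}\label{split}
c=h+d,\qquad h=e^{-t}P_t(c_{in})_{\neq},\qquad d=e^{-t}P_t(c_{in})_0+\int_0^te^{-s}P_sn(t-s)\,ds.
\end{equation}
A \emph{cylinder} is a set
\[
Q=Q(t,y;\tau,\rho)=[t-\tau,t]\times\TT\times[y-\rho,y+\rho],\qquad 0<\tau\le\rho^2\le1,\quad \tau<t<T_{\max}.
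\]
Its \emph{center} is the circle $\{t\}\times\TT\times\{y\}$. We let $m(Q)$ be the largest mass of $n$ on a time slice of $Q$.

\begin{pro}\label{eps}
There is $\ep_0=\ep_0(u,M)>0$ such that the following holds for every cylinder with $t\le1$. If $m(Q)\le\ep_0$ and
\[
|\de h|+\rho^{-1}|\pa_yh|+A^{1/2}\le\tau^{-1}\quad\text{in }Q,
\]
then $n+|\na d|^2\lesssim\tau^{-1}$ at the center of $Q$.
\end{pro}

Choose $r\in(0,1]$ with $8\pi r\|n_{in}\|_\infty\le\ep_0/4$. Then every horizontal strip of width $4r$ has initial mass at most $\ep_0/4$. Put
\[
t_1=A^{-2/3}\log^2A,
\]
and let $T_\star\le\min\{t_1,T_{\max}\}$ be maximal such that
\begin{equation}\label{H}
\sup_{y_*}\int_{|y-y_*|\le r}n(t)\,dX\le\ep_0,\qquad 0\le t<T_\star.
\end{equation}
This is our only bootstrap hypothesis, and it involves only the zero mode $n_0$.

\begin{pro}\label{improve}
If $\delta$ is small and $A$ is large, depending on $u,M,r$, then \eqref{H} holds with $\ep_0/2$ in place of $\ep_0$.
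\end{pro}

\begin{pro}\label{long}
If $A$ is large and $T_\star=t_1<T_{\max}$, then $\|n(t)\|_\infty+\|\na c(t)\|_\infty^2\lesssim t_1^{-1}$ on $[t_1,T_{\max})$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{improve} and continuity give $T_\star=\min\{t_1,T_{\max}\}$. For fixed $A$, the function $h$ is bounded in $W^{2,\infty}$ on $[0,t_1]$. Proposition \ref{eps}, with $\rho=r$ and $\tau$ small, then bounds $n$ on $[T_\star/2,T_\star)$. Hence $T_{\max}>t_1$, and Proposition \ref{long} finishes the proof.
\end{proof}

\begin{rmk}
Section \ref{secZero} uses one more large constant, $S_0$. We fix $\ep_0$, $r$, $S_0$, $\delta$ and $A_0$ in this order.
\end{rmk}

\section{Local $L^\infty$ control}\label{secLoc}
For $0\le\theta\le1$, let $Q_\theta$ be the set obtained from $Q$ by replacing $(\tau,\rho)$ with $(\theta\tau,\theta\rho)$.

\begin{lem}\label{moser}
If $|\de h|+\rho^{-1}|\pa_yh|+|\na d|^2\le\tau^{-1}$ in a cylinder $Q$, then $n\le C\tau^{-1}m(Q)$ at its center, with $C$ universal. The same holds with $(h,d)$ replaced by $(0,c)$.
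\end{lem}

\begin{proof}
Let $\frac12\le\theta<\theta'\le1$. Take a cutoff $\zeta$, independent of $x$, which equals $1$ on $Q_\theta$ and vanishes on the parabolic boundary of $Q_{\theta'}$. The shear does not act on $\zeta$, so for $p\ge2$
\[
\frac d{dt}\int\zeta^2n^p+\frac{4(p-1)}p\int\zeta^2|\na n^{p/2}|^2
=\int n^p(\pa_t+\pa_y^2+p\,\pa_yc\,\pa_y)\zeta^2+(p-1)\int\zeta^2\na n^p\cdot\na(h+d).
\]
In the last term, integrate the $h$ part by parts and apply Young's inequality to the $d$ part. This gives
\[
\sup_t\|\zeta n^{p/2}\|_2^2+\int\|\zeta n^{p/2}\|_{H^1}^2dt\le\frac{Cp^2}{(\theta'-\theta)^2\tau}\iint_{Q_{\theta'}}n^p.
\]
Let $d\mu=\tau^{-2}dXdt$. The inequality $\|f\|_4^2\le C\|f\|_2\|f\|_{H^1}$ now yields
\[
\int_{Q_\theta}n^{2p}d\mu\le\Big(Cp^2(\theta'-\theta)^{-2}\int_{Q_{\theta'}}n^pd\mu\Big)^2.
\]
Moser iteration over $p=2,4,8,\dots$ gives
\[
\sup_{Q_\theta}n\le C(\theta'-\theta)^{-2}\|n\|_{L^2(Q_{\theta'},\mu)}
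\le\tfrac12\sup_{Q_{\theta'}}n+C(\theta'-\theta)^{-4}\|n\|_{L^1(Q,\mu)}.
\]
Since $\|n\|_{L^1(Q,\mu)}\le\tau^{-1}m(Q)$, the claim follows from \eqref{iter}.
\end{proof}

\begin{lem}\label{grad}
At the center of a cylinder with $t\le1$, we have $|\na d|\lesssim A^{1/4}+\tau^{1/2}\sup_Qn+\tau^{-1/2}$.
\end{lem}

\begin{proof}
We use \eqref{split} and Lemma \ref{lin}. The initial zero mode contributes at most $A^{1/4}$. For $s>\tau$ we have $|\na P_sn|\lesssim s^{-3/2}$. For $s<\tau$, the part of $n$ inside the strip of $Q$ contributes $O(s^{-1/2}\sup_Qn)$. The remaining part $f\ge0$ satisfies, at the center,
\[
|\na P_sf|^2\lesssim s^{-1}P_{s/2}\big((P_{s/2}f)^2\big)\le s^{-1}\|P_{s/2}f\|_\infty P_sf\lesssim s^{-3}e^{-\rho^2/4s}.
\]
Its total contribution is $O(\rho^{-1})=O(\tau^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eps}]
Let $\theta$ maximize $(1-\theta)^2\sup_{Q_\theta}n$. Put $N=\sup_{Q_\theta}n$ and $\beta=(1-\theta)/4$. Then $n\le4N$ on $Q_{\theta+2\beta}$.

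Suppose that $N>\beta^{-2}\tau^{-1}$. Lemma \ref{grad}, on cylinders of size $(N^{-1},\beta\rho)$, gives $|\na d|^2\le C_1N$ on $Q_{\theta+\beta}$, with $C_1=C_1(u,M)$. Also $|\de h|+(\beta\rho)^{-1}|\pa_yh|\le N$ there. Apply Lemma \ref{moser} at a point of $Q_\theta$ where $n=N$, on the cylinder of size $((1+C_1)^{-1}N^{-1},\beta\rho)$. It gives $N\le C(1+C_1)\ep_0N$, which is false for small $\ep_0$.

Thus $(1-\theta)^2N\le16/\tau$, and so $n\le64/\tau$ on $Q_{1/2}$. Lemma \ref{grad} on $Q(t,y;\tau/4,\rho/2)$ then bounds $\na d$.
\end{proof}

\section{Zero mode estimate}\label{secZero}
Here we prove Proposition \ref{improve}. Let $M_t(y)$ be the mass above height $y$ at time $t$. The L\'evy distance $\Lambda(t,t')$ is the least $e\ge0$ such that
\[
M_{t'}(y+e)\le M_t(y)+e\quad\text{and}\quad M_t(y+e)\le M_{t'}(y)+e\qquad\text{for all }y.
\]
It satisfies the triangle inequality. By the choice of $r$, it is enough to show
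\begin{equation}\label{goal}
\Lambda(0,t)\le e_0:=\min\{r,\ep_0/8\},\qquad t<T_\star.
\end{equation}
Call $\psi(t,X)\in[0,1]$ an \emph{$\ell$-cutoff at $y_*$} if it vanishes for $y\le y_*-\ell$ and equals $1$ for $y\ge y_*+\ell$. By \eqref{test}, we have $\Lambda(t,t')\le2\ell$ provided that every $y_*$ admits an $\ell$-cutoff with
\begin{equation}\label{crit}
\int_t^{t'}\!\!\int n|\LL\psi|\le2\ell.
\end{equation}

\subsection{Estimates on the free chemical}
Let $H(t,z,y)=h(t,z+Atu(y),y)$ and $\sigma=At^{3/2}$. By \eqref{rep},
\[
H=e^{-t}\,\mathbb E\,(c_{in})_{\neq}\big(z+\BB^1_t-\xi(y),\,y+\BB_t^2\big),\qquad \xi(y)=A\int_0^t\big(u(y+\BB^2_s)-u(y)\big)ds.
\]
Since $\mathbb E(|\xi'|^2+|\xi''|^2)\lesssim\sigma^2$ and $\|(c_{in})_{\neq}\|_{W^{2,\infty}}\lesssim\delta A$, we get
\begin{equation}\label{HC2}
\|H(t)\|_{W^{2,\infty}}\lesssim\delta A(1+\sigma)^2,\qquad \|h(t)\|_\infty\lesssim\delta A.
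\end{equation}

For $A^{-1}\le t\le t_1$, put $S=At$. We write $F\lessapprox G$ if $F\le C_\ep S^\ep G$ for every $\ep>0$. Note that $\sigma\le1$ if $S\le A^{1/3}$, and $\sigma\le\log^3A$ in any case. Hence
\[
1+\sigma\lessapprox1,\qquad S\le AS^{-3/2}.
\]
The next lemma bounds the derivatives of $h$ by its local amplitude \emph{at the same time}.

\begin{lem}\label{amp}
Let $A^{-1}\le t\le t_1$ and $a\gtrsim AS^{-3/2}$. If $|h(t)|\lesssim a$ for $|y-y_0|\le\sqrt t$, then
\[
|\na^2h(t)|+t^{-1/2}|\na h(t)|\lessapprox a/t\qquad\text{on }\{y=y_0\}.
\]
\end{lem}

\begin{proof}
Fix $\ep>0$ and put $k=S^\ep/\sigma$. Let $\Pi=\chi(-i\pa_x/k)$, where $\chi$ is smooth, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. This operator commutes with $P_t$ and is uniformly bounded on $L^\infty$. It also satisfies $\|(1-\Pi)f\|_\infty\le C_jk^{-j}\|\pa_x^jf\|_\infty$. By Lemma \ref{lin}(c), for large $j$,
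\[
\|(1-\Pi)h(t/2)\|_\infty\le C_jS^{-\ep j}A\le C_\ep a.
\]
The smoothing of $P_{t/2}$ gives the claim for $(1-\Pi)h(t)$.

For the low frequencies, \eqref{HC2} gives $|\pa_y^2\Pi H|\lessapprox A\lesssim a/t$. Landau's inequality \eqref{landau} then gives $|\pa_y\Pi H|\lessapprox a/\sqrt t$ at $y_0$. In the variables $(z,y)$, the gradient becomes $(\pa_z,\pa_y-Su'\pa_z)$. By Bernstein's inequality on the circle $y=y_0$, each operator $S\pa_z$ costs a factor $CSk=CS^\ep t^{-1/2}$. The lemma follows.
\end{proof}

\subsection{The mixing time layer}
Set $\gamma=1/100$.

\begin{lem}\label{flux}
Let $S_0$ and $A$ be large, depending on $u,M,r$. If $S=At\ge S_0$, $t<t'\le t(1+S^{-\gamma})$ and $t'<T_\star$, then $\Lambda(t,t')\le2S^{-2\gamma}$.
\end{lem}

\begin{proof}
Fix $y_*$. Put $t_-=t(1-S^{-\gamma})$, $J=[t,t']$ and $\rho=S^{-3\gamma}$. We may assume $t_-\ge t/2$, $\rho\le r$ and $\rho^2/t\ge A^{1/2}$. We shall construct an $S^{-2\gamma}$-cutoff at $y_*$ with
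\begin{equation}\label{fluxgoal}
\int_J\int n|\LL\psi|\lessapprox\rho^{-4}S^{-1/4}=S^{-13\gamma}.
\end{equation}
For large $S_0$ this implies \eqref{crit}.

\textbf{Step 1: choice of a strip.} The numbers
\[
a_j=\max\Big\{AS^{-3/2},\ \sup_{|y-y_*|\le5j\rho}|h(t_-)|\Big\}
\]
lie between $AS^{-3/2}$ and $CA$. So $a_{j+1}\le2a_j$ for some $1\le j\lesssim\log S$. Put $a=a_j$ and
\[
I_i=\{|y-y_*|\le(5j+i)\rho\},\qquad 0\le i\le5.
\]
These strips lie in $\{|y-y_*|<S^{-2\gamma}\}$. By \eqref{rep}, $|h|\le2a+CAe^{-\rho^2/4t}\le3a$ on $[t_-,t']\times I_4$. Lemma \ref{amp} and the equation $D_th=\de h-h$ give
\begin{equation}\label{loc1}
|\na^2h|+\rho^{-1}|\na h|+|D_th|\lessapprox a/t\qquad\text{on }[t_-,t']\times I_3.
\end{equation}
We have $a/t\ge A$ and $t/a\le t-t_-$. By \eqref{H}, Proposition \ref{eps} therefore applies with $\tau^{-1}=C_\ep S^\ep a/t$, and
\begin{equation}\label{loc2}
|\na d|^2\lessapprox a/t\qquad\text{on }J\times I_2.
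\end{equation}
By the same argument, \eqref{loc1} and \eqref{loc2} hold on all of $\Omega$ with $A$ in place of $a$.

\textbf{Step 2: the action.} Define
\[
\mathcal A=\int_J\int_{I_1}n\,(|\na h|^2+|\na d|^2).
\]
Let $\zeta(y)$ be a cutoff which equals $1$ on $I_1$ and is supported in $I_2$. Young's inequality gives
\[
\LL(\zeta^2h)\ge\tfrac12\zeta^2|\na h|^2-C\big(|D_th|+|\de h|+|\na d|^2+a^2\rho^{-2}\big)\mathbf 1_{I_2}.
\]
Hence \eqref{test} implies $\mathcal A\lessapprox a+a^2t\rho^{-2}$. The choice $\zeta\equiv1$ gives $\mathcal A\lessapprox A$. Together,
\begin{equation}\label{action}
\mathcal A\lessapprox\rho^{-2}\big(a+\min\{A,a^2t\}\big).
\end{equation}
Let $b=S(a/A)^{1/2}$, so that $b\ge S^{1/4}$ and $at=b^2/S$. The minimum in \eqref{action} is at most $A^{1/4}(a^2t)^{3/4}=abS^{-1/4}$. It is also at most $(Aa^2t)^{1/2}=aS^{1/2}$. We use the first bound for $\mathcal A/a$ and the second for $t\mathcal A$, and obtain
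\begin{equation}\label{action2}
1+\mathcal A/a+(t\mathcal A)^{1/2}\lessapprox\rho^{-2}\,b\,S^{-1/4}.
\end{equation}

\textbf{Step 3: the case $a=AS^{-3/2}$.} Now $at=S^{-1/2}$, so \eqref{action} gives $t\mathcal A\lessapprox\rho^{-2}S^{-1/2}$. Take $\psi=\psi(y)$ passing from $0$ to $1$ inside $I_0$, on the scale $\rho$. Since $t\le S^{-1}$,
\[
\int_J\int n|\LL\psi|\lesssim t\rho^{-2}+\rho^{-1}(t\mathcal A)^{1/2}\lessapprox\rho^{-2}S^{-1/4}.
\]

\textbf{Step 4: the case $a>AS^{-3/2}$.} There is a point $(z_1,y_0)$ in $I_0$ with $|H(t_-,z_1,y_0)|=a$. As $H$ has mean zero in $z$, we have $H(t_-,z_0,y_0)=0$ for some $z_0\in(z_1-2\pi,z_1)$. Put
\[
\lambda=\rho^2(a/A)^{1/2}\le\rho,\qquad\text{so that}\qquad S\lambda=\rho^2b\ge S^{1/4-6\gamma}.
\]
By \eqref{HC2} and \eqref{landau}, $|\pa_yH(t_-)|\lessapprox a/\rho+(aA)^{1/2}$ on $I_1$. By \eqref{loc1}, $|\pa_tH|\lessapprox a/t$. Thus, for $s\in J$, $|y-y_0|\le\lambda$ and all $z$,
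\[
|H(s,z,y)-H(t_-,z,y_0)|\lessapprox aS^{-\gamma}.
\]
For large $S_0$ the left side is at most $a/4$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,\infty)$. For $s\in J$ and $|y-y_0|\le\lambda$, define
\[
\Theta(s,z,y)=\begin{cases}2\pi\chi(|H(s,z,y)|/a),&z_0\le z\le z_1,\\ 2\pi,&z_1\le z\le z_0+2\pi,\end{cases}
\]
and extend it by $\Theta(s,z+2\pi,y)=\Theta(s,z,y)+2\pi$. This function is locally constant near the junctions, so it is as regular as $H$. With $z=x-Asu(y)$, set
\[
Y=u(y)+\frac{z-z_0-\Theta}{As}=\frac{x-z_0-\Theta}{As}.
\]
The first expression shows that $Y$ is periodic in $x$, that $|Y-u(y)|\le2\pi/S$, and that
\[
D_tY=-\frac{Y-u}s-\frac{D_t\Theta}{As}.
\]
We use the second expression for the spatial derivatives. Locally, $\Theta$ is either constant or a smooth function of $h/a$. By \eqref{loc1},
\[
S|\na Y|\lesssim1+\frac{|\na h|}a,\qquad S(|D_tY|+|\de Y|)\lessapprox\frac1t+\frac{|\na h|^2}{a^2}.
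\]

Finally, let $\psi=\Psi\big((Y-u(y_0))/(u_*\lambda)\big)$, where $\Psi$ increases smoothly from $0$ to $1$ on $[-\frac14,\frac14]$. Since $S\lambda$ is large, $\psi=0$ for $y\le y_0-\lambda/2$ and $\psi=1$ for $y\ge y_0+\lambda/2$. Extended by these constants, $\psi$ is an $S^{-2\gamma}$-cutoff at $y_*$. It satisfies
\[
|\LL\psi|\lessapprox\frac1{S\lambda}\Big(\frac1t+|\na c|+\frac{|\na h|^2+|\na d|^2}a\Big)\mathbf 1_{I_1}.
\]
By \eqref{action2},
\[
\int_J\int n|\LL\psi|\lessapprox\frac{1+(t\mathcal A)^{1/2}+\mathcal A/a}{\rho^2b}\lessapprox\rho^{-4}S^{-1/4}.
\]
This proves \eqref{fluxgoal}.
\end{proof}

Apply the lemma along the sequence $S_{i+1}=S_i(1+S_i^{-\gamma})$. We have
\[
\sum_iS_i^{-2\gamma}=\sum_i(S_{i+1}-S_i)S_i^{-1-\gamma}\lesssim S_0^{-\gamma}.
\]
So we can fix $S_0$, independently of $\delta\le1$, such that
\begin{equation}\label{mid}
\Lambda(S_0/A,t)\le e_0/2,\qquad S_0/A\le t<T_\star.
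\end{equation}

\subsection{The initial time layer}
Let $t\le S_0/A$ and $t<T_\star$. For large $A$, \eqref{HC2} gives $|\na h|\lesssim\delta AS_0$ and $|\de h|\lesssim\delta AS_0^2$. Since $A\le S_0/t$, Proposition \ref{eps} with $\rho=r$ gives $|\na d|^2\le C(S_0,r)/t$. Take $\ell=e_0/4$ and a standard $\ell$-cutoff $\psi(y)$. Then
\[
\int_0^t\!\!\int n|\LL\psi|\lesssim\frac{S_0}{A\ell^2}+\frac{\delta S_0^2+C(S_0,r)A^{-1/2}}\ell.
\]
For $\delta$ small and $A$ large, \eqref{crit} holds, so $\Lambda(0,t)\le e_0/2$. With \eqref{mid}, this proves \eqref{goal} and Proposition \ref{improve}.

\section{Long time estimate}\label{secLong}
We prove Proposition \ref{long}. By Lemma \ref{lin}, $|\na h|+|\de h|\le1$ for $t\ge t_1/4$, because $e^{-\eta\log^2A/8}$ decays faster than any power of $A$. Proposition \ref{eps}, with $(\tau,\rho)=(t_1/4,r)$, gives
\[
n+|\na c|^2\le R^2\quad\text{on }[t_1/2,t_1],\qquad R:=C_2t_1^{-1/2},
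\]
for any sufficiently large constant $C_2$.

Suppose that $|\na c|\le2R$ on $[t_1,T]$, where $T<T_{\max}$. Lemma \ref{moser} for the pair $(0,c)$, with $(\tau,\rho)=((2R)^{-2},1)$, shows that $n\lesssim R^2$ on $[t_1/2,T]$. In particular $\|n_0\|_2\lesssim R$ there. At such times, Lemma \ref{lin} and the one-dimensional heat kernel give
\[
\|\na P_sn_{\neq}\|_\infty\lesssim R^2s^{-1/2}e^{-\eta A^{2/3}s/2},\qquad \|\na P_sn_0\|_\infty\lesssim Rs^{-3/4}.
\]
We use these bounds in \eqref{split} for $s<t_1/2$. For larger $s$ we use $\|\na P_sn\|_\infty\lesssim s^{-3/2}+s^{-1}$. The result is
\[
\|\na c(t)\|_\infty\le1+A^{1/4}+Ct_1^{-1/2}+CR\big(RA^{-1/3}+t_1^{1/4}\big),\qquad t_1\le t\le T,
\]
with $C$ independent of $C_2$. Here $RA^{-1/3}=C_2/\log A$. If $C_2$ and then $A$ are large, the right side is at most $R$. By continuity, the bounds hold up to $T_{\max}$.

\section{Blow-up above the threshold}\label{secB}
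In this section we prove Theorem \ref{thm2}. The initial chemical acts as a harmonic trap, which gathers the cells before the shear can separate them.

\subsection{The data and the rescaled system}
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let $\tilde\chi\ge0$ be a smooth function on $\TT$ with average $1$ which vanishes for $|x|\le1$. Set
\[
\phi(X)=\int_{|X|}^\infty s\chi(s/r_0)\,ds,\qquad \varphi=\phi-\phi_0(y)\tilde\chi(x).
\]
Then $\de\phi\ge-2$ and $\|\phi_0\|_{C^2}\lesssim r_0$. We fix $r_0<1/6$ so small that $\de\varphi\ge-2$. This is possible because the two terms of $\varphi$ have disjoint supports. Clearly $\varphi_0=0$.

Multiply lengths by $\sqrt K$ and times by $K$, and divide $n$ by $K$. We keep the names of the unknowns, and put
\[
\kappa=K^{-1},\qquad T=\log K,\qquad \ep=A/K\le T^{-3},\qquad \ep_1=T^{-3/2},\qquad R=r_0\sqrt K.
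\]
On $\Omega_K=\sqrt K\,\Omega$ the system becomes
\[
D_tn+\na\cdot(n\na c)=\de n,\qquad D_tc=\de c-\kappa c+n,\qquad D_t=\pa_t+V\cdot\na.
\]
Here $V=(V_1(y),0)$, with $V_1(0)=0$, $|V_1'|\lesssim\ep$ and $|V_1''|\lesssim\ep K^{-1/2}$. The mass is unchanged. The symbols $P_t$, $\Xi_t$ and $\LL$ now refer to this system. By Lemma \ref{lin} and scaling,
\begin{equation}\label{LpLq}
\|P_tf\|_q+t^{1/2}\|\na P_tf\|_q\lesssim t^{1/q-1/p}\|f\|_p,\qquad 2\le p\le q\le\infty,\quad t\le T.
\end{equation}

\emph{We assume that the solution exists on $[0,T]$, and derive a contradiction for large $K$.} The density has Gaussian decay in $y$, and the chemical fields below decay exponentially. This justifies the integrations by parts.

Define
\[
\Phi^\circ=c_{in}(0)-c_{in},\qquad \Phi=\Phi^\circ+\kappa\langle y\rangle,\qquad W(t)=\int n\Phi.
\]
Then $\Phi^\circ=|X|^2/2$ on $B_{2R}(0)$, and $\Phi^\circ$ is comparable to $\min\{|X|^2,K\}$ everywhere. Moreover $|\na^2\Phi^\circ|\lesssim1$, $|\na\Phi^\circ|^2\lesssim\Phi^\circ$, $|V\cdot\na\Phi|\lesssim\ep\Phi$ and $\int e^{-\Phi/4}\lesssim1$.

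For $t\le T$, formula \eqref{rep} gives
\[
|\na\Xi_t-I|\lesssim\ep T,\qquad |\na^2\Xi_t|\lesssim\ep TK^{-1/2},\qquad \mathbb E|\Xi_t(X)-X-\BB_t|\lesssim\ep T(|y|+\sqrt T).
\]
Consequently,
\begin{equation}\label{compare}
|\na P_tf-\na e^{t\de}f|\lesssim\ep_1(1+|X|)\qquad\text{if }|\na^2f|\lesssim1\text{ and }\na f(0)=0.
\end{equation}
Let $h=e^{-\kappa t}P_tc_{in}$ and $d=c-h$. On $[0,T]$ we have
\begin{equation}\label{trap}
\de h\ge-2-C\ep_1,\qquad |\na h+\na\Phi^\circ|\lesssim\ep_1(1+\Phi^\circ)^{1/2}.
\end{equation}
The first bound follows by differentiating \eqref{rep} twice. For $|y|\le\sqrt K$, the second follows from \eqref{compare}, because $\na e^{t\de}c_{in}-\na c_{in}$ is $O(\kappa)$ on $B_{3R/2}(0)$ and $O(\sqrt T)$ everywhere. For $|y|\ge\sqrt K$ we have $\na\Phi^\circ=0$, and $\na h=O(\kappa)$ by the Gaussian tail bound.

\subsection{The initial time layer}
\begin{lem}\label{infall}
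There is a constant $L$ such that, at the time $t_*=T/2-L$,
\[
\|n\|_2+\|d\|_\infty+\|d\|_{H^1}+W\lesssim1.
\]
\end{lem}

\begin{proof}
We have $\|n_{in}\|_4^4\lesssim e^{-3T}$, and by \eqref{trap}
\[
\frac d{dt}\int n^4=-12\int n^2|\na n|^2-3\int n^4\de h+12\int n^3\na n\cdot\na d\le\big(6+C\ep_1+3\|\na d\|_\infty^2\big)\int n^4.
\]
As long as $\int_0^t\|\na d\|_\infty^2\le1$, this gives $\|n\|_4\lesssim e^{\frac32(t-T/2)}$, and hence $\|n\|_2\lesssim e^{t-T/2}$. Duhamel's formula and \eqref{LpLq} then give
\[
\|d\|_{W^{1,\infty}}\lesssim e^{\frac32(t-T/2)},\qquad \|d\|_{H^1}\lesssim e^{t-T/2}.
\]
For a large fixed $L$, these bounds persist up to $t_*$.

Let $\psi$ be radial and nondecreasing, equal to $0$ on $B_R(0)$ and to $1$ outside $B_{3R/2}(0)$, and varying on the scale $R$. By \eqref{trap}, $(V+\na c)\cdot\na\psi\le0$. Hence $\LL\psi^2\le C\kappa$ and $\LL\psi^4\le C\kappa\psi^2$. By \eqref{test}, the mass outside $B_{3R/2}(0)$ is $O(\kappa^2T^2)$.

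Outside that ball, $\Phi^\circ+|\LL\Phi^\circ|\lesssim K$. Inside it, $\LL\Phi^\circ\le-(2-C\ep_1)\Phi^\circ+C(1+\Phi^\circ)^{1/2}$. Thus $E=(1+\int n\Phi^\circ)^{1/2}$ satisfies
\[
E'\le-(1-C\ep_1)E+C,\qquad E(0)\lesssim e^{T/2},
\]
and so $E(t_*)\lesssim1$. Finally, $|\na c|\lesssim\sqrt K$ gives $\kappa\int n\langle y\rangle\lesssim TK^{-1/2}$.
\end{proof}

\subsection{The free energy}
Let $G>0$ be the Green function of $\kappa-\de$ on $\Omega_K$. It is the Green function of $1-\de$ on $\Omega$ evaluated at $X/\sqrt K$. Hence it is even, and
\begin{equation}\label{G}
\begin{gathered}
\frac1{2\pi}\log\frac1{|X|}-C\le G-\frac T{4\pi}\le\frac1{2\pi}\log_+\frac1{|X|}+C,\qquad |\na G|\lesssim\frac1{|X|},\\
\|\na G\|_{L^2(|X|>1)}\lesssim\sqrt T,\qquad \na G=-\frac X{2\pi|X|^2}+O(K^{-1/2})\quad\text{for }|X|\le\sqrt K.
\end{gathered}
\end{equation}
Put $U=G*n$. The usual symmetrization (see \cite{SS}) gives, for Lipschitz vector fields $\xi$,
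\begin{equation}\label{sym}
\Big|\int n\,\xi\cdot\na U\Big|=\frac12\Big|\iint n(X)n(X')\big(\xi(X)-\xi(X')\big)\cdot\na G(X-X')\Big|\lesssim\|\na\xi\|_\infty.
\end{equation}

At time $t_*$, the chemical $d$ has not yet developed the logarithmic tail of $U$. We therefore add and subtract such a tail. Let $\Gamma_s$ be the heat kernel of $\Omega_K$, and let $U_*=MG*\Gamma_1\ge0$. By \eqref{G}, $\na U_*(0)=0$, $|\na U_*|\lesssim1$, and $|\na^2e^{s\de}U_*|\lesssim(1+s)^{-1}$ for $s\le T$. Also,
\begin{equation}\label{Ustar}
-C(1+\Phi)\le U_*-\frac{MT}{4\pi}\le C.
\end{equation}
For $t=t_*+s\in[t_*,T]$, define
\[
\tilde d=d+e^{-\kappa s}P_sU_*,\qquad \tilde h=c-\tilde d,\qquad w=U-\tilde d,\qquad g=D_t\tilde d=(\kappa-\de)w.
\]
Combine \eqref{trap} with \eqref{compare} for $f=U_*$, using $|\na P_sU_*|\lesssim1$ where $|X|\ge\sqrt K$. This gives
\begin{equation}\label{trap2}
|\na\tilde h+\na\Phi|\lesssim\big(\ep_1+(1+s)^{-1}\big)(1+\Phi)^{1/2}.
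\end{equation}

Write $[f]^2=\int(|\na f|^2+\kappa f^2)$ and $v=\na c-\na\log n$. Our free energy and its dissipation are
\[
\FF=\int n\log n-\int n\tilde d+\frac12[\tilde d]^2+W+\frac{M^2T}{8\pi},\qquad D=\int n|v|^2+\|g\|_2^2.
\]
Completing the square, we find
\begin{equation}\label{square}
\FF=\mathcal E+W+\frac12[w]^2,\qquad \mathcal E:=\int n\log n-\frac12\int nU+\frac{M^2T}{8\pi}.
\end{equation}
Ladyzhenskaya's inequality, rescaled to $\Omega_K$, gives
\begin{equation}\label{w4}
\|\na w\|_4^2\lesssim[w]\,\|g\|_2.
\end{equation}

\begin{lem}\label{energy}
We have $\FF(t_*)\le C$. Almost everywhere on $[t_*,T]$,
\[
\FF'\le-\tfrac12D+\alpha(t)\big(1+W+[w]^2\big),\qquad \alpha(t):=C\big(\ep_1+(1+t-t_*)^{-2}\big).
\]
\end{lem}

\begin{proof}
At $t_*$ we have $d\ge0$ and $[\tilde d]^2=[d]^2+M\int\Gamma_1(2d+U_*)$. The first claim thus follows from Lemma \ref{infall} and \eqref{Ustar}.

The equations $D_tn+\na\cdot(nv)=0$ and $(\kappa-\de)\tilde d=n-g$ give
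\[
\FF'=-D+\int nv\cdot\na(\tilde h+\Phi)+\int nV\cdot\na\Phi-\int V_1'\,\pa_x\tilde d\,\pa_y\tilde d.
\]
By \eqref{trap2}, the first two integrals are together at most $D/4+\frac12\alpha(1+W)$. In the last one, substitute $\tilde d=U-w$. The term quadratic in $U$ equals $\int nV\cdot\na U$, which is $O(\ep)$ by \eqref{sym}. By \eqref{G}, $\na U$ is the sum of a field of size $O(1)$ in $L^{4/3}$ and a field of size $O(\sqrt T)$ in $L^2$. With \eqref{w4}, the last integral is therefore bounded by
\[
C\ep\big(1+\sqrt T[w]+[w]^2+\|g\|_2\big)\le\tfrac14D+C\ep_1(1+[w]^2).\qedhere
\]
\end{proof}

\subsection{A lower bound for the energy}
Fix a time at which $D<\infty$, and put $Z=2+D+W+[w]^2$. With $f=\sqrt n(\na\tilde h-v)$, we have
\begin{equation}\label{stat}
\na n=n\na U-n\na w+\sqrt nf,\qquad \|f\|_2^2+\|\na w\|_4^2\lesssim Z.
\end{equation}
Let $\rho_0\in(0,1]$ be the largest number such that every ball of radius $\rho_0$ has mass at most $M/2$. If $\rho_0<1$, choose a ball $B_{\rho_0}(X_0)$ of mass exactly $M/2$. If $\rho_0=1$, put $X_0=0$. Define
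\[
\omega(X)=\min\{1,\rho_0+|X-X_0|\}.
\]

\begin{lem}\label{static}
The following bounds hold.
\begin{enumerate}
\item[(i)] For every $X$, the integral of $n^2+|\na n|^2/n$ over $B_{\omega(X)/8}(X)$ is $O(Z^2\omega(X)^{-2})$.
\item[(ii)] For $s\le1$, $\int_{B_s(X_0)}n\le8\pi+CZ^2s^{1/4}$.
\item[(iii)] $\mathcal E+W/4\ge-C\log Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ball $B_{\omega(X)/4}(X)$ has mass at most $M/2$. Indeed, either its radius is at most $\rho_0$, or it is disjoint from $B_{\rho_0}(X_0)$. Let $N(s)$ and $I(s)$ be the integrals of $n^2$ and $|\na n|^2/n$ over $B_s(X)$. For $s<s'\le\omega(X)/4$, take a cutoff $\zeta$ between $B_s(X)$ and $B_{s'}(X)$. Apply \eqref{GN} to $\zeta\sqrt n$. Since $M\le13\pi$, we get for every $\theta>0$
\[
N(s)\le\tfrac{26}{27}(1+\theta)I(s')+C_\theta(s'-s)^{-2}.
\]
Next, multiply \eqref{stat} by $\zeta^2\na n/n$, and put $I_\zeta=\int\zeta^2|\na n|^2/n$. By \eqref{sym} and $-\de U\le n$,
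\[
I_\zeta\le N(s')+C(s'-s)^{-2}+I_\zeta^{1/2}\big(N(s')^{1/4}\|\na w\|_4+\|f\|_2\big).
\]
Therefore $I(s)\le(1+\theta)N(s')+C_\theta((s'-s)^{-2}+Z^2)$. Choose $\theta$ with $\frac{26}{27}(1+\theta)^2<1$, chain the two inequalities, and apply \eqref{iter}. This bounds $N(3\omega(X)/16)$, and then $I(\omega(X)/8)$, as claimed.

For the rest of this proof, balls and coordinates are centered at $X_0$. For dyadic $s\le1$, let $\Sigma_s=B_2\cap\{s/2<\omega\le s\}$. It lies in $B_{2s}$, so (i) and a covering give
\begin{equation}\label{shell}
\|n\|_{L^2(\Sigma_s)}\lesssim Z/s,\qquad \|n\|_{L^{4/3}(\Sigma_s)}\lesssim Zs^{-1/2}.
\end{equation}

(ii) For $0<\ell\le1$, put $\psi=(1+|X|^2/\ell^2)^{-1}$ and $m(\ell)=\int_{B_3}n\psi$. Direct computation gives $\na\cdot(\psi X)=2\psi^2\le2\psi$ and
\[
\frac{\big(\psi(X)X-\psi(X')X'\big)\cdot(X-X')}{|X-X'|^2}\ge\psi(X)\psi(X')\Big(1-\frac{X\cdot X'}{\ell^2}\Big).
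\]
Test \eqref{stat} with $\xi=\zeta\psi X$, where $\zeta$ is a cutoff between $B_1$ and $B_2$. We have $|\xi|\le\min\{|X|,\ell\}$ and $\|\xi-\psi X\|_{C^1(B_3)}\lesssim\ell^2$. In $\int n\xi\cdot\na U$, the mass outside $B_3$ and the error term in $\na G$ contribute $O(\ell)$. Symmetrizing the rest, we obtain
\[
\int n\,\xi\cdot\na U\le-\frac1{4\pi}\Big(m^2-\Big|\int_{B_3}n\psi\frac X\ell\Big|^2\Big)+C\ell,\qquad \int\xi\cdot\na n\ge-2m-C\ell^2.
\]
By \eqref{shell}, $\|n\xi\|_{4/3}\lesssim Z\sum_s\min\{s,\ell\}s^{-1/2}\lesssim Z\ell^{1/2}$. So the terms containing $w$ and $f$ are $O(Z^2\ell^{1/2})$. By Cauchy-Schwarz,
\[
\Big|\int_{B_3}n\psi\frac X\ell\Big|^2\le M\int_{B_3}n\psi^2\frac{|X|^2}{\ell^2}=\frac M2\ell m'(\ell)\le8\pi\ell m'(\ell).
\]
Altogether, $m(m-8\pi)\le8\pi\ell m'+CZ^2\ell^{1/2}$. Since $m'\ge0$, it follows that
\[
m-8\pi\le\ell m'+CZ^2\ell^{1/2},\qquad\text{that is,}\qquad \Big(\frac{m-8\pi}\ell\Big)'\ge-CZ^2\ell^{-3/2}.
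\]
Integration over $[\ell,1]$ gives $m(\ell)\le8\pi+CZ^2\ell^{1/2}$. Now use $\int_{B_s}n\le(1+s)\,m(\sqrt s)$.

(iii) Let $s_1\le1$ be maximal with $\int_{B_{s_1}}n\le8\pi$. Put $n_1=n\mathbf 1_{B_{s_1}}$ and $n_2=n-n_1$. By (ii), $\int_{B_s}n_2\lesssim Z^2s^{1/4}$ for $s\le1$. H\"older's inequality and \eqref{shell} give
\[
\int_{\Sigma_s}n_2^{11/10}\lesssim(Z^2s^{1/4})^{9/10}(Z^2s^{-2})^{1/10}=Z^2s^{1/40}.
\]
We sum over $s$, and use (i) outside $B_2$. This shows that $\int n_2^{11/10}\lesssim Z^2$ on every unit ball. Let $k(X)=\log_+(1/|X|)$. Since $k\le11\log Z+\log_+(Z^{-11}/|X|)$, H\"older's inequality gives
\[
\|k*n_2\|_\infty\lesssim\log Z.
\]
The function $n_1$ has mass at most $8\pi$ and is supported in a unit ball. By \eqref{HLS},
\[
\int n_1\log n_1\ge\frac1{4\pi}\int n_1\,k*n_1-C.
\]
Moreover $\int n_2\log n_2+W/4\ge-\int e^{-\Phi/4}\ge-C$. Finally, by \eqref{G},
\[
\frac12\int nU\le\frac{M^2T}{8\pi}+\frac1{4\pi}\int n\,k*n+C.
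\]
These four estimates together prove (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\textbf{Step 1: a time of small dissipation.} By \eqref{square} and Lemma \ref{static}(iii),
\begin{equation}\label{coer}
\tfrac14\big(W+[w]^2\big)\le\FF+C_3\log(2+D).
\end{equation}
Insert this into Lemma \ref{energy}. Since $\alpha$ is bounded, we get $\FF'\le-\frac14D+C\alpha(1+\FF_+)$. As $\int_{t_*}^T\alpha\lesssim1$, Gronwall's inequality gives $\FF\le C$. Using \eqref{coer} once more,
\begin{equation}\label{ode}
\FF'\le-\tfrac14D+C\alpha\le-\tfrac14e^{-\FF/C_3}+C.
\end{equation}
Suppose that $\FF\le-C_4$ at some time in $[t_*,T-1]$, with $C_4$ a large constant. From then on $(e^{\FF/C_3})'\le-1/(8C_3)$, so $\FF$ reaches $-\infty$ in less than unit time. This is impossible for a solution that exists on $[0,T]$.

Hence $\FF\ge-C_4$ on $[t_*,T-1]$, and \eqref{ode} gives $\int_{t_*}^{T-1}D\lesssim1$. With \eqref{coer}, we find a time $t_K\in[3T/4,T-1]$ at which
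\[
D\lesssim1/T,\qquad Z\lesssim1.
\]

\textbf{Step 2: the limit $K\to\infty$.} If the theorem fails, such times exist along a sequence $K\to\infty$. We evaluate everything at $t_K$ and pass to subsequences. Since $W\lesssim1$, the measures $n\,dX$ are tight. They converge to a measure $\mu$ on $\rr^2$ with mass $M$ and finite second moment. The points $X_0$ are bounded for the same reason, so we may assume $X_0\to X_\infty$ and $\rho_0\to\rho_\infty$.

Let $O=\rr^2$ if $\rho_\infty>0$, and $O=\rr^2\setminus\{X_\infty\}$ otherwise. By Lemma \ref{static}(i), $\sqrt n$ is bounded in $H^1_{loc}(O)$. Thus $n\to n_\infty$ in $L^p_{loc}(O)$ for every $p<\infty$. By \eqref{G}, $\na U$ converges weakly in $L^{3/2}_{loc}$ to $\na U_\infty$, where
\[
U_\infty=-\frac1{2\pi}\log|\cdot|*\mu\in C^1(O).
\]
Also $nv\to0$ in $L^1$, $\na w\to0$ in $L^4$ by \eqref{w4}, and $\na\tilde h\to-X$ locally uniformly by \eqref{trap2}. Passing to the limit in \eqref{stat} gives
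\[
\na n_\infty=n_\infty(\na U_\infty-X)\quad\text{in }O.
\]
Since $O$ is connected, $n_\infty=C_\infty e^{U_\infty-|X|^2/2}$ for a constant $C_\infty\ge0$.

Suppose that $\rho_\infty>0$. Test the limit equation with $X\chi(|X|/\ell)$, symmetrize, and let $\ell\to\infty$. We get
\[
2M=\frac{M^2}{4\pi}+\int|X|^2n_\infty,
\]
which contradicts $M>8\pi$.

Suppose that $\rho_\infty=0$. Then $\mu(\{X_\infty\})\ge M/2>4\pi$, so $e^{U_\infty}\gtrsim|X-X_\infty|^{-2}$ near $X_\infty$. As $n_\infty$ is integrable, $C_\infty=0$. Hence all the mass $M$ sits at $X_\infty$. This contradicts Lemma \ref{static}(ii) for small $s$.

So for large $K$ the rescaled solution does not exist on all of $[0,T]$. Undoing the scaling proves Theorem \ref{thm2}.\qed

\appendix
\section{Appendix}
The proof of the next lemma uses H\'erau's time weights \cite{Her} pointwise, in the manner of \cite{Bau,BGM}.

\begin{lem}\label{lin}
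Assume \eqref{U}. There is $\eta=\eta(u)>0$ such that the following hold for all $A,t>0$ and bounded $f$.
\begin{enumerate}
\item[(a)] $t|\na P_tf|^2+A^2t^3|\pa_xP_tf|^2\lesssim P_t(f^2)$.
\item[(b)] $|P_tf(x,y)|\lesssim(t^{-1}+t^{-1/2})\int e^{-(y-y')^2/4t}|f(X')|\,dX'$.
\item[(c)] If $\|f\|_\infty\le1$, then $|\na^2P_tf|\lesssim t^{-1}$, $|\pa_x^jP_tf|\le C_j(At^{3/2})^{-j}$ and $|P_tf_{\neq}|\lesssim e^{-\eta A^{2/3}t}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By approximation we may take $f$ smooth with bounded derivatives. Let $F=P_tf$, $p=At\,\pa_xF$ and $q=\pa_yF$. For $\beta>0$, set $\alpha=6\beta/u_*$, $\gamma=u_*\beta/6$ and
\[
\Psi=F^2+t(\pa_xF)^2+t(\alpha q^2+\beta pq+\gamma p^2).
\]
The quadratic form is positive definite, since $\alpha\gamma=\beta^2$. We have $(D_t-\de)\pa_xF=0$ and $(D_t-\de)q=-Au'\pa_xF$. In $(D_t-\de)\Psi$, the terms with second derivatives of $F$ have a nonpositive sum. Dropping them, we find
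\[
(D_t-\de)\Psi\le-(2-\alpha)q^2+2(\beta-\alpha u')pq-(\beta u'-3\gamma)p^2.
\]
Here $\beta u'-3\gamma\ge\beta u_*/2$ and $\beta-\alpha u'=O(\beta)$. So the right side is nonpositive for small $\beta$. The maximum principle gives $\Psi(t)\le P_t(f^2)$.

(b) Condition on $\BB^2$ in \eqref{rep}. The first coordinate of $\Xi_t$ then has a density bounded by $C(1+t^{-1/2})$ on $\TT$. The second coordinate is Gaussian.

(c) Since $\pa_x$ commutes with $P_t$, iterating (a) bounds $\pa_x^jF$ and $\na\pa_xF$. For $\pa_y^2F$, apply (a) to
\[
\pa_yF(t)=P_{t/2}\pa_yF(t/2)-A\int_{t/2}^tP_{t-s}\big(u'\pa_xF(s)\big)ds.
\]
Finally, $\|P_tf_{\neq}\|_\infty\le\pi\|\pa_xP_tf_{\neq}\|_\infty\le\frac12\|f_{\neq}\|_\infty$ when $t$ is a large multiple of $A^{-2/3}$. Iterating this gives the decay.
\end{proof}

We also use four standard inequalities.

\emph{Landau's inequality.} With suprema taken over $[y_0-\rho,y_0+\rho]$,
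\begin{equation}\label{landau}
|f'(y_0)|\lesssim\rho^{-1}\sup|f|+\big(\sup|f|\,\sup|f''|\big)^{1/2}.
\end{equation}

\emph{The iteration lemma} \cite{Gia}. Let $f\ge0$ be bounded on $[s_0,s_1]$, and let $\theta<1$. If $f(s)\le\theta f(s')+a(s'-s)^{-p}+b$ whenever $s<s'$, then
\begin{equation}\label{iter}
f(s_0)\le C_{\theta,p}\big(a(s_1-s_0)^{-p}+b\big).
\end{equation}

\emph{A Gagliardo-Nirenberg inequality.} On $\rr^2$,
\begin{equation}\label{GN}
\|f\|_4^4\le\frac{16}{27\pi}\|f\|_2^2\|\na f\|_2^2.
\end{equation}
Indeed, let $\hat f(\xi)=\int e^{-2\pi iX\cdot\xi}f\,dX$. The sharp Hausdorff-Young inequality \cite{Bec} states that $\|f\|_4^4\le\frac{16}{27}\|\hat f\|_{4/3}^4$. By H\"older's inequality, $\|\hat f\|_{4/3}^4\le(a\|f\|_2^2+\|\na f\|_2^2)^2/(4\pi a)$ for every $a>0$. Optimizing in $a$ gives \eqref{GN}.

\emph{The logarithmic Hardy-Littlewood-Sobolev inequality} \cite{CL}. If $f\ge0$ is bounded and compactly supported in $\rr^2$, with mass $m>0$, then
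\begin{equation}\label{HLS}
\int f\log f+\frac2m\iint f(X)f(X')\log|X-X'|\ge-m(1+\log\pi-\log m).
\end{equation}

\end{document}
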